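# A short proof that the percolation threshold of the fast-stirred voter model tends to $p_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astoquillca, Severo, Szabó and Valesin proved that the percolation threshold of the stationary voter model with stirring on $\mathbb Z^d$, $d\ge3$, tends to the Bernoulli site threshold as the stirring rate tends to infinity. We give a short proof. One generator computation bounds the exponential moments of the number of coalescences. This yields a comparison with product measure for arbitrary local events, which handles both phases at once.

## 1. The theorem

Fix $d\ge 3$ and $v\ge0$. The *voter model with stirring* is the Feller process $(\xi_t)$ on $\{0,1\}^{\mathbb Z^d}$ with the following moves on each nearest-neighbour edge $\{x,y\}$:

- $x$ copies the opinion of $y$ at rate $1/(2d)$;
- $y$ copies the opinion of $x$ at rate $1/(2d)$;
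- $x$ and $y$ exchange opinions at rate $v/(2d)$.

Let $\mathcal L$ be its generator. Let $\pi_\alpha$ be the Bernoulli($\alpha$) product measure, and write $\mathbb P_\alpha,\mathbb E_\alpha$ for the process started from $\pi_\alpha$. As $T\to\infty$, the law of $\xi_T$ converges weakly to a measure $\mu_{\alpha,v}$. These limits are the extremal stationary measures [2].

Call $x$ *open* if $\xi(x)=1$, and let $\mathrm{Perc}$ be the event that the open sites have an infinite nearest-neighbour component. Put
$$
\alpha_c(v)=\sup\{\alpha:\mu_{\alpha,v}(\mathrm{Perc})=0\},\qquad p_c=\sup\{\alpha:\pi_\alpha(\mathrm{Perc})=0\}.
$$

**Theorem** ([3, Theorem 1.1]). *For every $d\ge3$, $\ \lim_{v\to\infty}\alpha_c(v)=p_c$.*

Since $0<p_c<1$, the phase transition is therefore non-trivial for all large $v$.

### Previous work

Ráth and Valesin [12] proved a non-trivial phase transition for the voter model without stirring when $d\ge5$, and for the sufficiently spread-out voter model when $d\ge3$. In [13] they showed that the spread-out threshold tends to $p_c$ as the range grows. Both papers bound the number of coalescences in the dual process by passing to annihilating random walks.

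To my knowledge, the only earlier proof of the Theorem is that of Astoquillca, Severo, Szabó and Valesin [3]. It also uses annihilation. Because stirred walks interact when adjacent, pairs are annihilated as soon as they become neighbours, and the resulting bound does not improve as $v$ grows.

To compensate, [3] first lets the walks disperse, couples them with independent walks, and absorbs those that remain close into a change of density (sprinkling). The resulting decorrelation inequality applies only to monotone events. The supercritical phase then needs a second inequality, for a coupled pair of configurations with different densities.

### What is new

The new ingredient is Lemma 1, a bound on coalescences that does improve with $v$. The idea is to use duality in the reverse direction: an exponential moment of the number of coalescences is, up to normalisation, the probability that the *forward* process at a low density fills a given set with ones. We bound this probability by a computation on a single edge.

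This removes the annihilating walks, the dispersal step, the coupling with independent walks, the sprinkling and the two-density inequality. The rest follows the outline of [13], with a pared-down renormalisation that is proved here. No lemma of [3], [12] or [13] is assumed.

### Standard facts used

Write $|x|$ for the $\ell^\infty$ norm, which is also used for distances and diameters, and let $B_L=\{x\in\mathbb Z^d:|x|\le L\}$. A *$*$-path* is a sequence of sites with $|z_{i+1}-z_i|\le1$. All other paths and components are nearest-neighbour.

Let $p_t(x,y)$ be the transition kernel of rate-one simple random walk, and let $g(x,y)=\int_0^\infty p_t(x,y)\,dt$. Since $d\ge3$, there is $C=C(d)$ such that (see [6])
$$
g(x,y)\le \frac{C}{1+|x-y|}. \tag{1}
$$

We use the same two facts about Bernoulli site percolation as [3] and [13].

**(B1)** [1, 8] If $\alpha<p_c$, there is $c>0$ such that, for all $r\ge1$, the $\pi_\alpha$-probability of an open path from $0$ to a site at distance at least $r$ is at most $e^{-cr}$.

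**(B2)** [4, 9, 10] Let $U_L$ be the event that the open sites of $B_L$ have exactly one component of diameter at least $L$, and that this component meets all $2d$ faces of $B_L$. If $\alpha>p_c$, then $\pi_\alpha(U_L)\to1$ as $L\to\infty$.

We also use planar duality [5, Chapter 2]: if a subset of $\mathbb Z^2$ has no infinite component, then every finite square is surrounded by a $*$-circuit in the complement of that subset.

## 2. Counting coalescences

Construct the process from Poisson clocks independent of $\xi_0$. Tracing the opinion held by $x$ at time $T$ back through the copies and exchanges leads to its *ancestor* $Y_T(x)\in\mathbb Z^d$. The map $Y_T$ depends only on the clocks, and
$$
\xi_T(x)=\xi_0(Y_T(x)). \tag{2}
$$
In particular the law of $\xi_T$ under $\mathbb P_\alpha$, and hence $\mu_{\alpha,v}$, is stochastically increasing in $\alpha$.

For a finite set $A\subset\mathbb Z^d$, define
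$$
K_T(A)=|A|-|Y_T(A)|,\qquad G(A)=\sum_{x,y\in A}g(x,y).
$$
Thus $K_T(A)$ is the number of coalescences among the ancestral lines of $A$. Its law does not depend on the initial density. By (2), for every $\beta\in(0,1]$,
$$
\mathbb P_\beta(\xi_T\equiv1\text{ on }A)=\mathbb E\big[\beta^{|A|-K_T(A)}\big]. \tag{3}
$$

**Lemma 1.** *For every finite $A$, every $\lambda\ge1$ and all $T,v\ge0$,*
$$
\mathbb E\big[\lambda^{K_T(A)}\big]\le\exp\Big(|A|+\frac{\lambda^2G(A)}{4(1+v)}\Big).
$$

*Proof.* Define
$$
u_t(x)=\lambda\sum_{y\in A}p_{(1+v)t}(x,y),\qquad F_t(\xi)=\prod_{x:\,\xi(x)=1}\big(1+u_t(x)\big).
$$
Then $u_0=\lambda\mathbf 1_A$, $u_t\ge0$ and $\sum_xu_t(x)=\lambda|A|$.

Since $u_t$ is summable, the truncations of $F_t$ to finite boxes converge uniformly, as do their images under $\mathcal L$. So $F_t$ lies in the domain of the closed operator $\mathcal L$, and $\mathcal LF_t$ is the usual sum over moves. Also, $t\mapsto u_t$ is continuously differentiable in $\ell^1$, so $t\mapsto F_t$ has a continuous derivative $\dot F_t$ in the supremum norm.

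We claim that
$$
\mathcal LF_t-\dot F_t\le\tfrac12\|u_t\|_2^2\,F_t. \tag{4}
$$
Fix $t$ and $\xi$, and write $u=u_t$. The heat equation for $u$ gives
$$
\frac{\dot F_t(\xi)}{F_t(\xi)}=\frac{1+v}{2d}\sum_{x:\,\xi(x)=1}\ \sum_{y\sim x}\frac{u(y)-u(x)}{1+u(x)}.
$$
Hence $2d\,(\mathcal LF_t-\dot F_t)(\xi)/F_t(\xi)$ is an absolutely convergent sum over edges $\{x,y\}$. There are three cases.

- If $\xi(x)=\xi(y)=0$, the edge contributes $0$.

- If $\xi(x)=\xi(y)=1$, no move on the edge changes $\xi$. The edge contributes
$$
-(1+v)\left(\frac{u(y)-u(x)}{1+u(x)}+\frac{u(x)-u(y)}{1+u(y)}\right)=-\frac{(1+v)\,(u(x)-u(y))^2}{(1+u(x))(1+u(y))}\le0.
$$

- If $\xi(x)=1$ and $\xi(y)=0$, the exchange multiplies $F_t$ by $\frac{1+u(y)}{1+u(x)}$, and the two copying moves multiply it by $1+u(y)$ and by $\frac1{1+u(x)}$. The edge contributes
$$
v\,\frac{u(y)-u(x)}{1+u(x)}+u(y)-\frac{u(x)}{1+u(x)}-(1+v)\frac{u(y)-u(x)}{1+u(x)}=\frac{u(x)u(y)}{1+u(x)}.
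$$

In each case the contribution is at most $\frac12(u(x)^2+u(y)^2)$. These bounds sum to $d\|u\|_2^2$, which proves (4).

Now take $\beta=1/\lambda$ and put $m(t)=\mathbb E_\beta[F_{T-t}(\xi_t)]$ for $0\le t\le T$. By (4),
$$
m'(t)=\mathbb E_\beta\big[(\mathcal LF_{T-t}-\dot F_{T-t})(\xi_t)\big]\le\tfrac12\|u_{T-t}\|_2^2\,m(t).
$$
By symmetry of $p_t$ and the semigroup property, $\|u_t\|_2^2=\lambda^2\sum_{x,y\in A}p_{2(1+v)t}(x,y)$. Therefore
$$
\log\frac{m(T)}{m(0)}\le\frac12\int_0^\infty\|u_t\|_2^2\,dt=\frac{\lambda^2G(A)}{4(1+v)}.
$$
Since $\xi_0$ has law $\pi_\beta$,
$$
m(0)=\prod_x\big(1+\beta u_T(x)\big)\le e^{\beta\lambda|A|}=e^{|A|}.
$$
Since $u_0=\lambda\mathbf 1_A$, identity (3) gives
$$
m(T)\ge\lambda^{|A|}\,\mathbb P_\beta(\xi_T\equiv1\text{ on }A)=\mathbb E\big[\lambda^{K_T(A)}\big].
$$
The last three displays prove the lemma. $\square$

The factor $e^{|A|}$ does not depend on $\lambda$. So, when $A$ is a union of blocks, Jensen's inequality reduces it to one factor of $e$ per block, whatever the block size. We combine this with an observation from [13, Lemma 2.5]: each coalescence spoils at most one block.

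**Lemma 2.** *Let $A$ be the union of disjoint sets $A_1,\dots,A_n$, each with $b$ sites. Let $0<\delta\le1$. For each $i$, let $E_i$ be an event that depends only on the sites of $A_i$ and satisfies $\pi_\alpha(E_i)\le\delta$. Then*
$$
\mu_{\alpha,v}(E_1\cap\dots\cap E_n)\le(e\delta)^n\exp\Big(\frac{\delta^{-2b}\,G(A)}{1+v}\Big).
$$

*Proof.* Fix $T$ and an ordering of $A$, and condition on $Y_T$. Call a site of $A$ a *repeat* if an earlier site of $A$ has the same ancestor. There are exactly $K=K_T(A)$ repeats, so at least $n-K$ of the sets $A_i$ contain none.

The sites of these sets have distinct ancestors. By (2), their opinions at time $T$ are conditionally independent Bernoulli($\alpha$) variables. Hence
$$
\mathbb P_\alpha(\xi_T\in E_1\cap\dots\cap E_n)\le\delta^n\,\mathbb E[\delta^{-K}].
$$
By Jensen's inequality and Lemma 1, with $\lambda=\delta^{-b}$ and $|A|=nb$,
$$
\mathbb E[\delta^{-K}]\le\big(\mathbb E[\delta^{-bK}]\big)^{1/b}\le\exp\Big(n+\frac{\delta^{-2b}\,G(A)}{1+v}\Big).
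$$
Let $T\to\infty$. The event depends on finitely many sites, so its probability converges to its $\mu_{\alpha,v}$-measure. $\square$

## 3. Long paths of bad boxes are unlikely

Every long path contains a sparse set from a small fixed family. The following lemma is a pared-down version of Ráth's tree embeddings [11], which build on Sznitman's scheme [14].

**Lemma 3.** *For each $k\ge0$ there is a family $\mathcal S_k$ of subsets of $B_{4^k-1}$ with the following properties.*

(a) *Each $S\in\mathcal S_k$ has $2^k$ points, at mutual distances at least $3$, and $\sum_{y\in S\setminus\{x\}}|x-y|^{-1}\le2$ for every $x\in S$.*

(b) *$|\mathcal S_k|\le28^{d2^k}$.*

(c) *Every $*$-path from $0$ to a site at distance at least $4^k$ visits all the points of some $S\in\mathcal S_k$.*

*Proof.* Set $\mathcal S_0=\{\{0\}\}$ and
$$
\mathcal S_{k+1}=\big\{S\cup(z+S'):\ S,S'\in\mathcal S_k,\ z\in\mathbb Z^d,\ |z|=3\cdot4^k\big\}.
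$$
We argue by induction on $k$. The case $k=0$ is trivial.

(a) If $S,S'\subset B_{4^k-1}$, then $S\cup(z+S')\subset B_{4^{k+1}-1}$, and the two halves $S$ and $z+S'$ are at distance at least $4^k+2\ge3$. For a point in either half, the other half adds at most $2^k4^{-k}=2^{-k}$ to the sum. These increments total at most $2$.

(b) There are at most $(7\cdot4^k)^d$ choices of $z$, so $|\mathcal S_{k+1}|\le(7\cdot4^k)^d|\mathcal S_k|^2$. By induction, $|\mathcal S_k|\le28^{d2^k}(7\cdot4^{k+1})^{-d}$.

(c) A $*$-path from $0$ to distance at least $4^{k+1}$ contains some $S\in\mathcal S_k$. It also visits a site $z$ with $|z|=3\cdot4^k$, and afterwards reaches distance at least $4^k$ from $z$. So it contains $z+S'$ for some $S'\in\mathcal S_k$. $\square$

From now on, fix
$$
\delta=\frac1{2e^2\,28^{d}}.
$$
Given an integer $L\ge1$ and an event $E$ that depends only on the sites of $B_L$, call $z\in\mathbb Z^d$ *bad* if the shifted configuration $\xi(Lz+\cdot)$ belongs to $E$, and *good* otherwise. Let $D(z,r)$ be the event that a $*$-path of bad sites joins $z$ to a site at distance at least $r$ from $z$.

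**Proposition 4.** *For each $L$ there is $v_0=v_0(d,L)$ such that, whenever $v\ge v_0$ and $\pi_\alpha(E)\le\delta$,*
$$
\mu_{\alpha,v}\big(D(z,r)\big)\le2^{-\sqrt r/2}\qquad\text{for all }z\in\mathbb Z^d,\ r\ge1.
$$

*Proof.* Let $b=|B_L|$ and $v_0=7Cb^2\delta^{-2b}$, with $C$ as in (1). By translation invariance we may take $z=0$. Choose $k$ with $4^k\le r<4^{k+1}$, and put $n=2^k\ge\sqrt r/2$.

Fix $S\in\mathcal S_k$ and let $A=\bigcup_{x\in S}(Lx+B_L)$. For distinct $x,y\in S$, the corresponding boxes are at distance at least $L(|x-y|-2)\ge|x-y|/3$. In particular they are disjoint. By (1) and Lemma 3(a),
$$
G(A)\le Cb^2\sum_{x\in S}\Big(1+\sum_{y\in S\setminus\{x\}}\frac3{|x-y|}\Big)\le7Cb^2n.
$$
For $v\ge v_0$, Lemma 2 shows that all sites of $S$ are bad with probability at most $(e^2\delta)^n$. By Lemma 3(b), (c) and a union bound,
$$
\mu_{\alpha,v}\big(D(0,r)\big)\le28^{dn}(e^2\delta)^n=2^{-n}.\qquad\square
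$$

## 4. Proof of the Theorem

We apply Proposition 4 with two choices of $E$.

**Below $p_c$.** Fix $\alpha<p_c$. Let $E$ be the event that an open path in $B_L$ joins a site of norm at most $L/2$ to a site of norm $L$. By (B1), $\pi_\alpha(E)\le(2L+1)^de^{-cL/2}\le\delta$ for large $L$. Fix such an $L$, and let $v\ge v_0(d,L)$.

Suppose that $(w_i)_{i\ge0}$ is an infinite self-avoiding open path. Obtain $z_i\in\mathbb Z^d$ by rounding each coordinate of $w_i/L$ to the nearest integer, with ties rounded up. Then $(z_i)$ is an unbounded $*$-path. Each $z_i$ is bad, because $|w_i-Lz_i|\le L/2$ and the open path later leaves $Lz_i+B_L$. Thus
$$
\mathrm{Perc}\subset\bigcup_{z\in\mathbb Z^d}\ \bigcap_{r\ge1}D(z,r).
$$
The right side is $\mu_{\alpha,v}$-null by Proposition 4. Hence $\alpha_c(v)\ge\alpha$ for all large $v$.

**Above $p_c$.** Fix $\alpha>p_c$, and let $E$ be the complement of $U_L$. By (B2) we can fix $L$ with $\pi_\alpha(E)\le\delta$. Let $v\ge v_0(d,L)$. For good $z$, let $\mathcal C_z$ be the unique open component of diameter at least $L$ in $Lz+B_L$.

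Suppose that $z$ and $z'$ are good nearest neighbours. Their boxes overlap in a half-box of width $L$. Since $\mathcal C_z$ joins opposite faces of its box, it contains a path that lies in this half-box and crosses its width. That path has diameter at least $L$, so it also lies in $\mathcal C_{z'}$. Thus $\mathcal C_z\cap\mathcal C_{z'}\ne\varnothing$, and an infinite component of good sites implies $\mathrm{Perc}$.

If $\mathrm{Perc}$ fails, the good sites in the plane $\mathbb Z^2\times\{0\}^{d-2}$ therefore have no infinite component. By planar duality, every square in this plane centred at $0$ is surrounded by a $*$-circuit of bad sites. Such a circuit contains a site $re_1$ on the positive first axis, outside the square. It also contains a site on the negative first axis, so $D(re_1,r)$ occurs.

Hence, if $\mathrm{Perc}$ fails, $D(re_1,r)$ occurs for infinitely many integers $r\ge1$. Since $\sum_r2^{-\sqrt r/2}<\infty$, Proposition 4 and the Borel–Cantelli lemma give $\mu_{\alpha,v}(\mathrm{Perc})=1$. By monotonicity in the density, $\alpha_c(v)\le\alpha$ for all large $v$.

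Letting $\alpha\uparrow p_c$ in the first part and $\alpha\downarrow p_c$ in the second gives $\lim_{v\to\infty}\alpha_c(v)=p_c$. $\blacksquare$
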